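\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}\ \ }
\newcommand{\pf}[1][]{\medskip\noindent\underline{Proof#1}\ \ }
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}

\title{The Gelfand map over arbitrary rings\\ and generalised symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A point of a space $X$ can often be recovered from an algebra $A$ of functions on $X$ as a linear functional satisfying $f(ab)=f(a)f(b)$. Buchstaber and Rees \cite{BR} found the equations that do the same for an unordered $n$-tuple of points. They are $f(1)=n$ and $\Phi_{n+1}(f)=0$, where $\Phi_m(f)$ is the multilinear form of Frobenius recalled in \S1. Their solutions are called Frobenius $n$-homomorphisms. The main theorem of \cite{BR} says that a Frobenius $n$-homomorphism $f:A\to{\bf C}$ is a sum of $n$ ring homomorphisms if $A$ is finitely generated and commutative, or if $A=C(X)$ and $f$ is continuous. Here we find what is true when ${\bf C}$ is replaced by an arbitrary commutative ring, and when $\Phi_{n+1}$ is replaced by other identities.

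The same equations define pseudocharacters, and the best known results assume that $n!$ is invertible. Over an algebraically closed field a pseudocharacter is then the character of a representation, by work of Procesi \cite{Pro}, Taylor \cite{Tay} and Rouquier \cite{Rou}. Rouquier does not make the assumption, but without it his proof has a gap (see \cite{BC} and the introduction to \cite{Che}). Over rings containing $1/n!$, Ophir \cite{Oph} has identified pseudocharacters with Chenevier's determinants. Grinberg \cite{Gri} has recently developed the formal properties of $n$-homomorphisms over arbitrary rings, and leaves open the extent to which they are sums of $n$ ring homomorphisms.

We need no condition on $n!$. Let $A\neq0$ and $B$ be commutative algebras over a field (any base ring is allowed in \S3), and let $\ell$ be the least prime that is not invertible in $B$. We prove that every Frobenius $n$-homomorphism $A\to B$ becomes a sum of $n$ ring homomorphisms after a change of rings $B\to C$ whose kernel $\kk$ satisfies
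$$\kk^{\lfloor n/\ell\rfloor+1}=0.$$
This exponent is the best possible for every $n$ and $\ell$. For any algebra, commutative or not, over any algebraically closed field, we show that the central solutions of $\Phi_{n+1}(f)=0$ are exactly the characters of representations of dimension at most $n$. This closes the gap just mentioned. Over a ring, the correspondence with determinants holds as soon as the values of $\Phi_n(f)$ generate the unit ideal.

The result for fields comes from a structure theorem that applies to every multilinear trace identity in which the term $f(a_1)\cdots f(a_m)$ occurs. That theorem also lets us settle a conjecture of Khudaverdian and Voronov \cite{KV1}, recorded as unproved in \cite{KV2}, which extends the theorem of Buchstaber and Rees to generalised symmetric products $\Sym^{p|q}(X)$. Its geometric form is true, and one of their infinitely many Hankel equations suffices. Its algebraic form is true for maps into seminormal rings and false in general.

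\bigskip
There are four sections:
\begin{enumerate}
\item Proves the structure theorem for monic identities.
\item Solves the Frobenius identity in every characteristic, solves its analogue for every partition in characteristic zero, and makes the comparison with determinants.
\item Proves the sharp theorem on symmetric products over arbitrary rings.
\item Decides both forms of the conjecture of Khudaverdian and Voronov.
\end{enumerate}

\sect{\S 1 Monic identities}

A linear map $f$ from an associative algebra $A$ to a commutative algebra is {\bf central} if $f(ab)=f(ba)$ for all $a,b$. For $\sigma\in\Sigma_m$, let $f_\sigma(a_1,\dots,a_m)$ be the product of the elements $f(a_{i_1}\cdots a_{i_r})$ over all cycles $(i_1\,\dots\,i_r)$ of $\sigma$, fixed points included. With $\epsilon$ denoting the sign, put
$$\Phi_m(f)=\sum_{\sigma\in\Sigma_m}\epsilon(\sigma)f_\sigma,\qquad \Phi_0(f)=1 .$$

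In this section $k$ is an algebraically closed field of any characteristic, $f:A\to k$ is central, and algebras need not have a unit.

\st{(1.1) Definition} A {\bf monic identity} of degree $m\ge1$ for $f$ is a relation $\sum_{\sigma\in\Sigma_m}c_\sigma f_\sigma=0$ on $A^m$, with $c_\sigma\in k$ and $c_{\rm id}\ne0$. The {\bf kernel} of $f$ is the two-sided ideal
$$K(f)=\{a\in A: f(a)=0 \text{ and } f(ab)=0\text{ for all }b\in A\},$$
and $f$ is {\bf faithful} if $K(f)=0$.

\medskip
The map induced on $A/K(f)$ is faithful and satisfies the same identities as $f$. Passing to this quotient and studying its idempotents is also the strategy of \cite{Rou}. There the idempotents come from a Cayley--Hamilton equation, which may vanish identically in small characteristic. We obtain them from left ideals instead.

\st{(1.2) Theorem} {\it If $f$ satisfies a monic identity of degree $m$, then
$$A/K(f)\cong {\rm M}_{d_1}(k)\times\dots\times{\rm M}_{d_t}(k),\qquad d_1+\dots+d_t\le m-1,$$
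for some $t\ge0$. Moreover $f=b_1\chi_1+\dots+b_t\chi_t$, where $\chi_i$ is the trace on the $i$-th factor and the $b_i\in k$ are non-zero.}

\pf We use induction on $m$. If $m=1$ then $f=0$. Let $m\ge2$. We may assume that $f$ is faithful and satisfies no monic identity of degree $m-1$ on $A$.

\medskip\noindent{\it Step 1: lowering the degree.} Write $a=(a_1,\dots,a_{m-1})$ and call the last variable $b$. Sorting permutations by the cycle that contains $m$ puts the identity in the form
$$g(a)f(b)+f(G(a)b)=0 .$$
Here $g=\sum_{\sigma(m)=m}c_\sigma f_\sigma$ is a monic expression of degree $m-1$. The element $G(a)$ is a linear combination, with coefficients depending on $a$, of non-empty products of the $a_i$ with distinct indices.

By assumption $g(a)\neq0$ for some $a$. Then $u=-G(a)/g(a)$ satisfies $f(ub)=f(b)$ for all $b$. So $ux-x$ and $xu-x$ lie in $K(f)=0$ for all $x$, and $u$ is a unit element $1\ne0$ of $A$. Faithfulness now gives
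$$g(a)1+G(a)=0\qquad\text{for all }a\in A^{m-1}.\eqno(1)$$

We claim that $g$ vanishes on a subalgebra $J$, so that the inductive hypothesis applies to $f|_J$, in each of two cases:
\begin{enumerate}
\item[(a)] $1\notin J$;
\item[(b)] $J$ is commutative and contains $1$ and an element $x$ transcendental over $k$.
\end{enumerate}
Case (a) is immediate from (1). In case (b), take $a_i\in J$ and put $a_i(s)=x^{2^{i-1}}+sa_i$ for $s\in k$. The $2^{m-1}$ products of subsets of these elements, including the empty product, are linearly independent at $s=0$. They therefore remain so for all but finitely many $s$. For those $s$, equation (1) gives $g(a_1(s),\dots,a_{m-1}(s))=0$. The coefficient of $s^{m-1}$ in this polynomial is $g(a)$, so $g(a)=0$.

\medskip\noindent{\it Step 2: if $A\neq k$, then $A$ has an idempotent $e\ne0,1$.} Suppose first that $A$ is a division algebra. It is not the union of two proper subspaces, so some $x\notin k$ has $f(x)\ne0$. This $x$ is transcendental, and $f$ is non-zero, hence faithful, on the field $J=k(x)\subset A$. By (b), $J$ has finite dimension, which is absurd.

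So $A$ has a left ideal $J\neq0,A$, and $f(J)\ne0$ by faithfulness. Put $I=K(f|_J)$. By (a), the non-zero algebra $J/I$ has a unit. For $z\in J$, $y\in I$ and $b\in A$ we have $f(zyb)=f(y\cdot bz)=0$, so $JI=0$. If $z\in J$ represents the unit of $J/I$, it follows that $z(z^2-z)=0$. Hence $e=z^2$ is an idempotent. It is non-zero modulo $I$, and it differs from $1$ because it lies in $J$.

\medskip\noindent{\it Step 3: conclusion.} The map $f$ is faithful on $eAe$, because $f(yb)=f(y\cdot ebe)$ for $y\in eAe$. Likewise it is faithful on $(1-e)A(1-e)$. By (a), both are finite products of matrix algebras. So, whether or not $A=k$, we can write $1$ as a finite sum of orthogonal idempotents $e_j$ with $e_jAe_j=ke_j$.

Let $0\neq y\in e_iAe_j$. By faithfulness there is $z\in e_jAe_i$ with $f(yz)=f(zy)\ne0$. Thus $yz$ and $zy$ are non-zero multiples of $e_i$ and $e_j$. Any $y'\in e_iAe_j$ is then a multiple of $(y'z)y$, and so of $y$. Hence $A$ has finite dimension. The same argument shows that every non-zero ideal contains some $e_i$, so $A$ is semisimple.

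By Wedderburn's theorem $A=\prod{\rm M}_{d_i}(k)$. Centrality gives $f=\sum b_i\chi_i$, and faithfulness gives $b_i\ne0$. If $\sum d_i\ge m$, evaluate the identity on $m$ distinct diagonal matrix units. Only the term $\sigma={\rm id}$ survives, and it is non-zero. This contradiction completes the proof.

\st{Remark} The bound is attained by the trace on ${\rm M}_{m-1}(k)$. The condition $c_{\rm id}\ne0$ cannot be relaxed: if $c_{\rm id}=0$, every linear functional on an algebra with zero multiplication satisfies the identity.

\sect{\S 2 Frobenius transformations}

From now on algebras, homomorphisms and representations are unital unless we say otherwise. For a central map $f$ we abbreviate $\Phi_r(f)$ to $\Phi_r$. These forms are symmetric and satisfy Frobenius's recursion (see \cite{BR}, \cite{Gri})
$$\Phi_{r+1}(a,y_1,\dots,y_r)=f(a)\Phi_r(y_1,\dots,y_r)-\sum_{j=1}^r\Phi_r(y_1,\dots,ay_j,\dots,y_r).\eqno(2)$$
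In particular $\Phi_r=0$ implies $\Phi_{r+1}=0$, and
$$\Phi_{r+1}(1,y_1,\dots,y_r)=(f(1)-r)\,\Phi_r(y_1,\dots,y_r).\eqno(3)$$

\st{(2.1) Theorem} {\it Let $A$ be an algebra over an algebraically closed field $k$ of characteristic $\ell\geq0$. A central map $f:A\to k$ satisfies $\Phi_{n+1}(f)=0$ if and only if it is the character of a representation of dimension at most $n$.

In that case there is a unique semisimple representation $V_f$ with character $f$ whose multiplicities are less than $\ell$ (no condition if $\ell=0$). Its dimension is the least $d$ with $\Phi_{d+1}(f)=0$. If also $f(1)=n$ and $A$ has a one-dimensional representation, then $f$ is the character of a representation of dimension exactly $n$.}

\pf If $f$ is the character of $V$, then $\Phi_{n+1}(a_1,\dots,a_{n+1})$ is the trace on $V^{\otimes(n+1)}$ of $a_1\otimes\dots\otimes a_{n+1}$ composed with $\sum\epsilon(\sigma)\sigma$. The latter operator is zero when $\dim V\le n$.

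Conversely, the identity $\Phi_{n+1}=0$ is monic, so $f=\sum b_i\chi_i$ as in (1.2). Let $e_j$ run through the diagonal matrix units of $A/K(f)$. By (2), the value of a Frobenius form on a list containing each $e_j$ exactly $r_j$ times is
$$\prod_j f(e_j)(f(e_j)-1)\cdots(f(e_j)-r_j+1).$$
Repeating a single $e_j$ a total of $n+1$ times shows that each $b_i$ is the image in $k$ of a positive integer $m_i$. Take $m_i$ least, so that $m_i<\ell$ if $\ell>0$.

Let $V_f$ contain the $i$-th irreducible representation $m_i$ times, and put $d=\dim V_f=\sum m_id_i$. Now list each diagonal unit of the $i$-th factor $m_i$ times. This gives the value $\prod_i(m_i!)^{d_i}\ne0$ of $\Phi_d$. Hence $d\le n$, and $d$ is least with $\Phi_{d+1}=0$. Uniqueness follows from the linear independence of irreducible characters.

Finally, if $f(1)=n$ then $n-d=0$ in $k$. Adding $n-d$ copies of a one-dimensional representation then leaves the character unchanged.

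\medskip
In characteristic zero the sign can be replaced by the irreducible character $\chi^\lambda$ attached to any partition $\lambda$ of $m\geq1$. Put
$$\Phi_\lambda(f)=\sum_{\sigma\in\Sigma_m}\chi^\lambda(\sigma)f_\sigma .$$
This form is symmetric, and $\Phi_\lambda(f)(a,\dots,a)=m!\,s_\lambda(f,a)$. Here $s_\lambda(f,a)$ is the Schur function with $f(a^j)$ substituted for the $j$-th power sum. By polarisation, $\Phi_\lambda(f)=0$ if and only if $s_\lambda(f,a)=0$ for all $a$. We use two classical facts.

\begin{enumerate}
\item[(C)] If every power sum is replaced by the same scalar $b$, then $s_\lambda$ becomes a non-zero rational multiple of $\prod_{(i,j)\in\lambda}(b+j-i)$; see \cite[I.3, Example 4]{Mac}.
\item[(H)] If the $j$-th power sum is replaced by $\sum_{i=1}^r x_i^j-\sum_{i=1}^s(-y_i)^j$, then $s_\lambda$ becomes the hook Schur polynomial $\sum_{\nu\subset\lambda}s_\nu(x)s_{\lambda'/\nu'}(y)$. It has non-negative integer coefficients, and is zero exactly when $\lambda_{r+1}>s$; see \cite{BeR}.
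\end{enumerate}

\st{(2.2) Theorem} {\it Let $A$ be an algebra over an algebraically closed field $k$ of characteristic zero. A central map $f:A\to k$ satisfies $\Phi_\lambda(f)=0$ if and only if it is the difference $\chi_{V^+}-\chi_{V^-}$ of the characters of two representations whose dimensions $r$ and $s$ satisfy $\lambda_{r+1}>s$. These representations can be taken semisimple.}

\pf Such a difference has $s_\lambda(f,a)=0$, by (H) applied to the eigenvalues of $a$ on $V^+$ and of $-a$ on $V^-$.

Conversely, $\Phi_\lambda(f)=0$ is monic because $\chi^\lambda({\rm id})\ne0$. So $f=\sum b_i\chi_i$ as in (1.2). Applying (C) to a diagonal matrix unit shows that each $b_i$ is an integer. Thus $f=\chi_{V^+}-\chi_{V^-}$, where $V^+$ and $V^-$ are semisimple and have no common constituent. Choose $a\in A$ acting as $1$ on $V^+$ and as $-1$ on $V^-$. Then $0=s_\lambda(f,a)$ is the value of the polynomial in (H) when all its variables equal $1$. Since the coefficients are non-negative, the polynomial is zero, and so $\lambda_{r+1}>s$.

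\st{Remark} This resembles Deligne's characterisation of categories of super-representations by the vanishing of Schur functors \cite{Del}. Here no category is given, and only a single trace is assumed to vanish.

\medskip
Now let $A$ and $B$ be algebras over a commutative ring $R$, with $B$ commutative, and let $f:A\to B$ be central. Let $\dd_j\subset B$ be the ideal generated by the values of $\Phi_j$, so that $B=\dd_0\supset\dd_1\supset\cdots$ by (2).

As in \cite{BR}, ${\cal S}^nA$ is the algebra of symmetric tensors in $A^{\otimes n}$. Write $a_{(i)}$ for the tensor with $a$ in place $i$ and $1$ elsewhere. Put
$$\rho(a)=\sum_i a_{(i)},\qquad [y_1,\dots,y_r]=\sum_{i_1,\dots,i_r\ {\rm distinct}}(y_1)_{(i_1)}\cdots(y_r)_{(i_r)},$$
the empty bracket being $1$. The brackets obey the same recursion as the $\Phi_r$:
$$[a,y_1,\dots,y_r]=\rho(a)[y_1,\dots,y_r]-\sum_{j=1}^r[y_1,\dots,ay_j,\dots,y_r].\eqno(4)$$
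If $N=\sum_{\sigma\in\Sigma_n}\sigma$ is the symmetrisation operator on $A^{\otimes n}$, then $[y_1,\dots,y_n]=N(y_1\otimes\dots\otimes y_n)$.

The next formula is due to Buchstaber and Rees \cite{BR} for commutative $A$, and to Ophir \cite{Oph} in general. We include a proof that requires nothing of $n!$.

\st{(2.3) Lemma} {\it Suppose that $\Phi_{n+1}=0$. For $a\in A$ and $x,y\in A^{\otimes n}$,
$$\Phi_n(\rho(a)x)=f(a)\Phi_n(x),\qquad \Phi_n(N(y)x)=\Phi_n(y)\Phi_n(x).$$}

\pf The first equation is (2) with $r=n$. Comparing (2) with (4) then gives $\Phi_n([y_1,\dots,y_r]x)=\Phi_r(y_1,\dots,y_r)\Phi_n(x)$, by induction on $r$. Take $r=n$.

\st{(2.4) Theorem} {\it If $\Phi_{n+1}(f)=0$ and $\dd_n=B$, there is a unique algebra homomorphism $D:{\cal S}^nA\to B$ with $D\rho=f$.}

\pf For $\gamma\in{\cal S}^nA$ we have $N(y\gamma)=N(y)\gamma$. So (2.3) gives
$$\Phi_n(y\gamma)\Phi_n(x)=\Phi_n(N(y)\gamma x)=\Phi_n(y)\Phi_n(\gamma x).$$
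Choose $b_j\in B$ and $u_j\in A^{\otimes n}$ with $\sum b_j\Phi_n(u_j)=1$, and put $D(\gamma)=\sum b_j\Phi_n(u_j\gamma)$. Then
$$\Phi_n(\gamma x)=D(\gamma)\Phi_n(x)\qquad\text{for all }x .$$
The elements $\Phi_n(x)$ generate the unit ideal. It follows that $D$ is a homomorphism and, by (2.3), that $D\rho=f$.

If $D'$ is another such homomorphism, then $D'N=\Phi_n$ by (2) and (4). Therefore
$$D'(\gamma)=\sum b_jD'(N(u_j))D'(\gamma)=\sum b_jD'(N(u_j\gamma))=D(\gamma).$$

\st{Remark} When $A$ is a free $R$-module, for instance a group algebra, homomorphisms ${\cal S}^nA\to B$ are the $n$-dimensional determinants of \cite{Che}. If $f(1)=n$ then $\Phi_n(1,\dots,1)=n!$, so the hypothesis $\dd_n=B$ is weaker than those of \cite[Theorem (2.8)]{BR} and \cite{Oph}. Suppose $B$ is local, of residue characteristic $\ell>0$. By (2.1), the hypothesis then says that, over an algebraic closure of the residue field, $f$ is the character of an $n$-dimensional semisimple representation with all multiplicities less than $\ell$.

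Without the hypothesis both conclusions can fail. Existence fails in Example (3.2) below when $n\ge\ell$. Uniqueness fails for $f=0$ on $k[x]$ when $n$ is the characteristic of $k$, since then $f=n\chi$ for every homomorphism $\chi:k[x]\to k$.

\sect{\S 3 Symmetric products}

In this section $A$ and $B$ are commutative algebras over a commutative ring $R$. A Frobenius $n$-homomorphism need not split over $B$ itself, as the trace ${\bf C}\to{\bf R}$ shows, so we allow a change of rings. We assume that there is a linear map $\eta:A\to B$ with $\eta(1)=1$. This is automatic if $R$ is a field and $A\neq0$; the remark after the proof deals with the general case.

\st{(3.1) Theorem} {\it Let $f:A\to B$ be a Frobenius $n$-homomorphism. Let $h=\lfloor n/\ell\rfloor$, where $\ell$ is the least prime that is not invertible in $B$, and let $h=0$ if there is no such prime. Then there are a commutative $B$-algebra $C$ and homomorphisms $f_1,\dots,f_n:A\to C$ such that $f=f_1+\dots+f_n$ in $C$, and such that the kernel $\kk$ of $B\to C$ satisfies
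$$\kk^{h+1}=0\qquad\text{and}\qquad\kk\,\dd_n=0.$$
In particular $B\to C$ is injective if $B$ is reduced, or if $\dd_n$ has zero annihilator.}

\pf Let $C$ be the quotient of $B\otimes A^{\otimes n}$ by the ideal generated by all $1\otimes\rho(a)-f(a)\otimes1$. Let $f_i(a)$ be the class of $1\otimes a_{(i)}$. Only the assertions about $\kk$ need proof.

By (3) and the equation $f(1)=n$,
$$(n-j)\,\dd_j\subset\dd_{j+1}\qquad(0\le j\le n).\eqno(5)$$
Fix such a $j$, and elements $u_1,\dots,u_j\in A$. Define a $B$-linear map $\Lambda:B\otimes A^{\otimes n}\to B$ on $x=x_1\otimes\dots\otimes x_n$ by
$$\Lambda(x)=\Phi_j(u_1x_1,\dots,u_jx_j)\,\eta(x_{j+1}\cdots x_n).$$
By (2),
\begin{align*}
\Lambda(\rho(a)x)-f(a)\Lambda(x)={}&-\Phi_{j+1}(a,u_1x_1,\dots,u_jx_j)\,\eta(x_{j+1}\cdots x_n)\\
&+(n-j)\,\Phi_j(u_1x_1,\dots,u_jx_j)\,\eta(ax_{j+1}\cdots x_n),
\end{align*}
and this lies in $\dd_{j+1}$ by (5). So $\Lambda$ induces a $B$-linear map $C\to B/\dd_{j+1}$ that sends $1$ to $\Phi_j(u_1,\dots,u_j)$. Since $\kk$ annihilates $C$, we obtain
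$$\kk\,\dd_j\subset\dd_{j+1}\qquad(0\le j\le n).\eqno(6)$$
As $\dd_{n+1}=0$, the case $j=n$ gives $\kk\dd_n=0$.

Now localise at a maximal ideal of $B$. The residue characteristic is zero or at least $\ell$, so at most $h+1$ of the integers $n-j$ with $0\le j\le n$ fail to be units. By (5), the localised chain $B=\dd_0\supset\dots\supset\dd_{n+1}=0$ has at most $h+1$ strict inclusions. By (6), $\kk^{h+1}$ is then zero in the localisation. This holds for every maximal ideal, so $\kk^{h+1}=0$.

\st{Remark} Suppose only that $\Phi_{n+1}(f)=0$, with no assumption on $f(1)$ or on the existence of $\eta$. Adjoin a new unit to $A$ and give $f$ the value $n$ on it. By (3) the result is a Frobenius $n$-homomorphism, and the augmentation serves as $\eta$. So the conclusion $\kk^{h+1}=0$ holds for arbitrary commutative rings, with multiplicative maps $f_i$ that need not preserve $1$. This is the setting of \cite{Gri}.

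\medskip
The exponent $h+1$ cannot be lowered, whatever $n$ and $\ell$ may be.

\st{(3.2) Example} Let $R={\bf F}_\ell$, $A={\bf F}_\ell[x]$ and $B={\bf F}_\ell[\theta]/(\theta^{h+1})$, where $h=\lfloor n/\ell\rfloor$. Put
$$f(1)=n,\qquad f(x^\ell)=\theta,\qquad f(x^i)=0\ \text{ for all other } i.$$
Evaluate $\Phi_{n+1}(f)$ on monomials. If one of them is $1$, the result is zero by (3). Otherwise $f_\sigma$ can be non-zero only if every cycle of $\sigma$ has length at most $\ell$. There are then more than $h$ cycles, each contributing $\theta$ or $0$, so $f_\sigma=0$ after all. Hence $f$ is a Frobenius $n$-homomorphism.

A sum of ring homomorphisms in characteristic $\ell$ satisfies $f(x^\ell)=f(x)^\ell$. So $\theta\in\kk$ for every $C$ over which $f$ splits, and $\theta^h\ne0$.

\st{(3.3) Corollary} {\it Let $A\ne0$ be a finitely generated commutative algebra over an algebraically closed field $k$ of any characteristic, and let $V$ be the set of homomorphisms $A\to k$. The evaluation map takes $\Sym^n(V)$ onto the set of Frobenius $n$-homomorphisms $A\to k$. Two multi-sets have the same image if and only if their multiplicities agree in $k$.}

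\pf Sums of $n$ homomorphisms are Frobenius $n$-homomorphisms by (2.1). Conversely, for $B=k$ the algebra $C$ constructed in (3.1) is non-zero and finitely generated. By the nullstellensatz it has a homomorphism to $k$. The last assertion holds because distinct homomorphisms are linearly independent.

\sect{\S 4 Generalised symmetric products}

In this section $k$ is a field of characteristic zero, and $A\ne0$ and $B$ are commutative $k$-algebras. The following notions are due to Khudaverdian and Voronov \cite{KV1}.

For a linear map $f:A\to B$ put $\psi_j(a)=\Phi_j(f)(a,\dots,a)/j!$, with $\psi_j=0$ for $j<0$. The map $f$ is a {\bf $p|q$-homomorphism} if $f(1)=p-q$ and
$$\det\big(\psi_{j+\alpha+\beta}(a)\big)_{0\le\alpha,\beta\le q}=0\qquad\text{for all }a\in A\text{ and all }j\ge p-q+1 .\eqno(7)$$
By the dual Jacobi--Trudi formula this determinant is $\pm s_\lambda(f,a)$, where $\lambda$ is the rectangle with $j+q$ rows of length $q+1$. By (H), a sum of $p$ homomorphisms minus a sum of $q$ homomorphisms is a $p|q$-homomorphism.

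The space $\Sym^{p|q}(X)$ is the quotient of $X^p\times X^q$ by the action of $\Sigma_p\times\Sigma_q$ and one further rule: when $x_p=y_q$, this common point may be replaced by any other. The evaluation map ${\cal E}$ sends the class of $(x_1,\dots,x_p;y_1,\dots,y_q)$ to the functional $a\mapsto\sum a(x_i)-\sum a(y_j)$. The geometric form of the conjecture in \cite{KV1} is that its image is the set of all $p|q$-homomorphisms.

\st{(4.1) Theorem} {\it Let $X$ be a non-empty compact Hausdorff space, let $k$ be ${\bf R}$ or ${\bf C}$, and let $C(X)$ be the algebra of continuous $k$-valued functions. Then ${\cal E}$ is a homeomorphism from $\Sym^{p|q}(X)$ onto the set of all $p|q$-homomorphisms $C(X)\to k$, with the topology of pointwise convergence. This set is already defined by $f(1)=p-q$ and the equation $(7)$ with $j=p-q+1$. No continuity of $f$ is assumed.}

\pf Let $f$ satisfy these two conditions. Then $\Phi_\lambda(f)=0$, where $\lambda$ has $p+1$ rows of length $q+1$. This multilinear identity survives complexification. For this $\lambda$, the inequality $\lambda_{r+1}>s$ means that $r\le p$ and $s\le q$.

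By (2.2), $f$ is a sum of $r\le p$ homomorphisms to ${\bf C}$ minus a sum of $s\le q$ of them. By Gelfand's theorem each is evaluation at a point. Since $r-s=f(1)=p-q$, adding $p-r$ cancelling pairs puts $f$ in the image of ${\cal E}$.

Evaluations at distinct points are linearly independent. So two tuples with the same image agree, up to order, once their cancelling pairs are removed. They therefore define the same point of $\Sym^{p|q}(X)$. Thus ${\cal E}$ is a continuous bijection from a compact space to a Hausdorff space.

\medskip
We turn to the algebraic form. Let $W={\cal S}^pA\otimes{\cal S}^qA\subset A^{\otimes(p+q)}$. For $p,q\ge1$, let
$$\mu:W\to{\cal S}^{p-1}A\otimes{\cal S}^{q-1}A\otimes A$$
be the map that multiplies the $p$-th and $(p+q)$-th tensor factors together. Following \cite{KV1}, put
$$S=S^{p|q}A=\mu^{-1}({\cal S}^{p-1}A\otimes{\cal S}^{q-1}A\otimes1),$$
and put $S=W$ if $pq=0$. Write
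$$\rho^+(a)=\sum_{i\le p}a_{(i)},\qquad\rho^-(a)=\sum_{i>p}a_{(i)},\qquad\tau=\rho^+-\rho^- .$$
Then $\tau:A\to S$ is a $p|q$-homomorphism. The conjecture asks whether $\phi\mapsto\phi\tau$ is a bijection from homomorphisms $S\to B$ to $p|q$-homomorphisms $A\to B$.

Let $T=T^{p|q}A\subset S$ be the subalgebra generated by the elements $\tau(a)$. Recall from Swan \cite{Swa} that a reduced ring is {\bf seminormal} if every solution of $b^3=c^2$ has the form $b=t^2$, $c=t^3$. Fields, integrally closed domains and the algebras $C(Y)$ are seminormal.

\st{(4.2) Theorem} {\it Let $p,q\ge1$.
\begin{enumerate}
\item[\rm(i)] If $B$ is reduced, $\phi\mapsto\phi\tau$ is a bijection from homomorphisms $T^{p|q}A\to B$ to $p|q$-homomorphisms $A\to B$.
\item[\rm(ii)] The corresponding map for $S^{p|q}A$ is injective if $B$ is reduced, and bijective if $B$ is seminormal.
\item[\rm(iii)] For $A=k[u,v]$, the map for $S^{p|q}A$ fails to be injective for every non-reduced $B$, and fails to be surjective for a suitable domain $B$.
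\end{enumerate}}

The proof needs two lemmas. We use Stembridge's theorem \cite{Ste}, which runs as follows. Let a polynomial over $k$ be symmetric in $x_1,\dots,x_p$ and in $y_1,\dots,y_q$, and suppose that the substitution $x_p=y_q=t$ makes it independent of $t$. Then it is a polynomial in the sums $\sum_i x_i^j-\sum_i y_i^j$.

\st{(4.3) Lemma} {\it If $p,q\geq1$, $F\in W$ and $\mu(F)=0$, then all sufficiently high powers of $F$ lie in $T$.}

\pf For $a\in A$ put
$$P(t)=\prod_{i\le p}(t-a_{(i)}),\qquad Q(t)=\prod_{j>p}(t-a_{(j)}),\qquad\Delta(a)=\prod_{i\le p<j}(a_{(i)}-a_{(j)}).$$
Let $E\subset W$ be the subalgebra generated by the coefficients of $P$ and $Q$. Stembridge's theorem gives $\Delta(a)E\subset T$.

Since $\Delta(a)$ is the resultant of $P$ and $Q$, we can write $\Delta(a)=UP+VQ$ with $U,V\in E[t]$. The polynomial $VQ=\sum\gamma_jt^j$ takes the value $\Delta(a)$ at $a_{(i)}$ for $i\le p$, and the value $0$ for $i>p$. Hence, for every $b\in A$,
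$$\Delta(a)\rho^+(b)=\sum_j\gamma_j\,\tau(a^jb).$$
So $\Delta(a)\rho^+(b)$, and with it $\Delta(a)\rho^-(b)$, lies in the subalgebra $ET$ generated by $E$ and $T$.

The algebra ${\cal S}^pA$ is spanned by the brackets $[y_1,\dots,y_p]$. By (4) these are polynomials of degree at most $p$ in the elements $\rho(b)$. Thus $W$ is spanned by products of at most $p+q$ elements $\rho^\pm(b)$. It follows that $\Delta(a)^{p+q}W\subset ET$, and so $\Delta(a)^{p+q+1}W\subset T$. The ideal $\mathfrak c$ of $W$ generated by all the $\Delta(a)^{p+q+1}$ is therefore contained in $T$.

It remains to show that $F$ lies in every prime ideal $\mathfrak p\supset\mathfrak c$ of $W$. The algebra $A^{\otimes(p+q)}$ is integral over its ring of invariants $W$. So there is a homomorphism $\Psi$ from $A^{\otimes(p+q)}$ to a field whose kernel meets $W$ in $\mathfrak p$. Its components $\chi_i(a)=\Psi(a_{(i)})$ satisfy
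$$\prod_{i\le p<j}(\chi_i(a)-\chi_j(a))=0\qquad\text{for all }a\in A.$$
A vector space over an infinite field is not a finite union of proper subspaces. Hence $\chi_i=\chi_j$ for some $i\le p<j$, and by symmetry we may take $i=p$ and $j=p+q$. Then $\Psi|_W$ factors through $\mu$, so $F\in\mathfrak p$.

\st{(4.4) Lemma} {\it If $S'$ is a subalgebra with $T\subset S'\subsetneq S$, there is $t\in S\setminus S'$ with $t^2,t^3\in S'$.}

\pf Applying $\mu$ twice to an element of $W$ gives a tensor that is symmetric in the two new copies of $A$. Consequently $\mu$ restricts to a homomorphism $S^{p|q}A\to S^{p-1|q-1}A$. This preserves $\tau$, so it maps $T^{p|q}A$ onto $T^{p-1|q-1}A$.

For $0\le i\le\min(p,q)$ put $S_i=T+\ker(\mu^i|_S)$. Then $S_0=T$. When one index is zero, $S$ and $T$ coincide by (4), and so $S_{\min(p,q)}=S$.

Choose $i$ with $S_i\subset S'$ and $S_{i+1}\not\subset S'$, and take $F\in\ker(\mu^{i+1}|_S)$ outside $S'$. By (4.3), all high powers of $\mu^i(F)$ lie in $T^{p-i|q-i}A=\mu^i(T)$. So all high powers of $F$ lie in $S_i\subset S'$. Let $t$ be the highest power of $F$ that is not in $S'$.

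\pf[ of (4.2)] (i) Injectivity is clear. Given a $p|q$-homomorphism $f$, we must show that every polynomial relation among the $\tau(a)$ holds among the $f(a)$. A reduced ring embeds in a product of fields, so we may suppose that $B$ is a field. After enlarging it, we may suppose that it is algebraically closed and receives a homomorphism from $A$.

Apply (2.2) to the $B$-linear extension of $f$ to $B\otimes A$, and add cancelling pairs as in (4.1). This expresses $f$ as a sum of $p$ homomorphisms minus a sum of $q$ homomorphisms. So $f=\Psi\tau$ for a homomorphism $\Psi:A^{\otimes(p+q)}\to B$, as required.

\medskip
(ii) By (i), we must show that a homomorphism $T\to B$ has at most one extension to $S$ if $B$ is reduced, and has one if $B$ is seminormal. Given (4.4), this is the argument of \cite{Swa}, which we recall. In a reduced ring, two elements with the same square and the same cube are equal, because the cube of their difference is zero. Applying (4.4) to the subalgebra on which two extensions agree therefore proves uniqueness.

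For existence, Zorn's lemma gives a maximal extension $\phi:S'\to B$. Suppose that $S'\ne S$, and take $t$ as in (4.4). Choose $\beta\in B$ with $\beta^2=\phi(t^2)$ and $\beta^3=\phi(t^3)$. For $c,c'\in S'$ put $\phi(c+c't)=\phi(c)+\phi(c')\beta$. If $c+c't=0$, then $-\phi(c)$ and $\phi(c')\beta$ have the same square and cube, so they are equal. The formula therefore defines a homomorphism on $S'[t]=S'+S't$, contradicting maximality.

\medskip
(iii) Elements of $S$ are polynomial functions of points $x_1,\dots,x_p,y_1,\dots,y_q$ of $k^2$. Fix all these points except $x_p=(u,v)$ and $y_q=(u',v')$, giving the fixed points distinct non-zero $v$-coordinates. Each $F\in S$ becomes a polynomial in $u,v,u',v'$ that is constant on the diagonal $u=u'$, $v=v'$. Thus $F_{u'}=-F_u$ and $F_{v'}=-F_v$ at the origin, where subscripts denote partial derivatives. Put
$$\phi_0(F)=F(0),\qquad \delta(F)=(F_{uv'}-F_{vu'})(0).$$
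The cross terms $F_uG_{v'}+F_{v'}G_u-F_vG_{u'}-F_{u'}G_v$ cancel at the origin, so
$$\delta(FG)=\phi_0(F)\delta(G)+\delta(F)\phi_0(G).$$
Since $\delta(\tau(a))=0$ for all $a$, the map $\delta$ vanishes on $T$.

On the other hand, $F=\Delta(v)\rho^+(u)\in S$ becomes $(v-v')H(v,v')(u+c)$, where $c$ is a constant and $H(0,0)\ne0$. So $\delta(F)=-H(0,0)\ne0$, and in particular $S\ne T$.

If $B$ contains $\varepsilon\ne0$ with $\varepsilon^2=0$, then $\phi_0$ and $\phi_0+\varepsilon\delta$ are distinct homomorphisms $S\to B$ that induce the same $p|q$-homomorphism.

Finally, take the domain $B=T$ and the $p|q$-homomorphism $\tau:A\to T$. Suppose it came from a homomorphism $\phi:S\to T$. Then $\phi$, regarded as a map into the domain $S$, would agree with the identity on $T$. By (ii) it would be the identity, which is impossible since $S\ne T$.

\st{Remark} Two questions are left open. We have not determined exactly which reduced rings $B$ give a bijection in (4.2)(ii). Nor have we found the sharp analogue of the exponent in (3.1) for non-commutative $A$, with determinants in place of sums of homomorphisms.

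\begin{thebibliography}{KV2}

\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, {\it Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[BeR]{BeR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, {\it Adv. Math.} 64 (1987), 118--175.

\bibitem[BR]{BR} V. M. Buchstaber and E. G. Rees, The Gelfand map and symmetric products, {\it Selecta Math.} 8 (2002), 523--535.

\bibitem[Che]{Che} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, arXiv:0809.0415.

\bibitem[Del]{Del} P. Deligne, Cat\'egories tensorielles, {\it Mosc. Math. J.} 2 (2002), 227--248.

\bibitem[Gri]{Gri} D. Grinberg, Compositions of $n$-homomorphisms, arXiv:2604.13619.

\bibitem[KV1]{KV1} H. M. Khudaverdian and Th. Th. Voronov, Operators on superspaces and generalizations of the Gelfand--Kolmogorov theorem, arXiv:0709.4402.

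\bibitem[KV2]{KV2} H. M. Khudaverdian and Th. Th. Voronov, On the Buchstaber--Rees theory of ``Frobenius $n$-homomorphisms'' and its generalization, arXiv:2002.02395.

\bibitem[Mac]{Mac} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Oph]{Oph} A. Ophir, On the relation between pseudocharacters and Chenevier's determinants, arXiv:2402.18034.

\bibitem[Pro]{Pro} C. Procesi, A formal inverse to the Cayley--Hamilton theorem, {\it J. Algebra} 107 (1987), 63--74.

\bibitem[Rou]{Rou} R. Rouquier, Caract\'erisation des caract\`eres et pseudo-caract\`eres, {\it J. Algebra} 180 (1996), 571--586.

\bibitem[Ste]{Ste} J. R. Stembridge, A characterization of supersymmetric polynomials, {\it J. Algebra} 95 (1985), 439--444.

\bibitem[Swa]{Swa} R. G. Swan, On seminormality, {\it J. Algebra} 67 (1980), 210--229.

\bibitem[Tay]{Tay} R. Taylor, Galois representations associated to Siegel modular forms of low weight, {\it Duke Math. J.} 63 (1991), 281--332.

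\end{thebibliography}

\end{document}
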